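# Almost every $s$-step Hilbert function occurs on an elementary component

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ideal of $\mathbb C[x_1,\dots,x_n]$ is $s$-step if it lies between $\mathfrak m^{k+s}$ and $\mathfrak m^k$. We prove that, for $n\geqslant5$ and large $k$, most $s$-step Hilbert functions occur at the general point of a generically reduced elementary component of the Hilbert scheme of points. The asymptotic proportion of exceptions lies between $1/(s!\,n^s)$ and $(2/(n-2))^s$. The components are constructed explicitly from weighted unions of lines and conics. In particular, the number of generically reduced elementary components of $\operatorname{Hilb}^d\mathbb A^n$ grows faster than any power of $d$. We also answer in the negative a question of F. Giovenzana, L. Giovenzana, Graffeo and Lella on their potential TNT area.

## 1. Introduction

An irreducible component of the Hilbert scheme of points $\operatorname{Hilb}^d\mathbb A^n$ is *elementary* if it parametrises only schemes supported at one point. Every component is generically, and étale locally, a product of elementary ones [Ia73]. The first invariant of an elementary component is the Hilbert function of the local algebra at its general point. This paper asks which functions occur.

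We call a Hilbert function *realised* if it occurs in this way on a generically reduced elementary component.

### 1.1. Hilbert functions of elementary components

Iarrobino proved by a dimension count that non-trivial elementary components exist [Ia72]. The first explicit ones are due to Iarrobino and Emsalem [IE]. Further examples and infinite families were found by Shafarevich [Sh], Huibregtse [Hu], Jelisiejew [Je], and Satriano and Staal [SS], among others.

Let $R=\mathbb C[x_1,\dots,x_n]$, $\mathfrak m=(x_1,\dots,x_n)$ and $r_t=\dim R_t$. An ideal $I$ is *$s$-step of order $k$* if $\mathfrak m^{k+s}\subset I\subset\mathfrak m^k$ and $I\not\subset\mathfrak m^{k+1}$. The Hilbert function of $R/I$ then has the form
$$\mathbf h=(r_0,\dots,r_{k-1},q_k,\dots,q_{k+s-1}).$$
The case $s=2$ was introduced in [GGGL], where 215 new generically reduced elementary components in dimensions 4, 5 and 6 are found by computer. Šivic [Ši] extended the dimension estimates of that paper for $n=3$.

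The paper [GGGL] ends with three questions:

- (Q1) concerns 2-step Hilbert functions that force many linear syzygies.
- (Q2) asks whether every function in a numerically defined *potential TNT area* is realised.
- (Q3) concerns $s=3$.

Our main result treats all $s$ at once and shows that a typical Hilbert function is realised.

**Theorem A** (Section 6.2). *Let $n\geqslant5$ and $s\geqslant1$. Let $\rho(k)$ be the proportion of $s$-step Hilbert functions of order $k$ that are not realised. Then*
$$\frac1{s!\,n^s}\ \leqslant\ \liminf_{k\to\infty}\rho(k)\ \leqslant\ \limsup_{k\to\infty}\rho(k)\ \leqslant\ \Big(\frac2{n-2}\Big)^s .$$

Thus, already in five variables, the exceptional proportion decays exponentially in $s$. For fixed $s$, its order of magnitude is exactly $n^{-s}$. For $s\geqslant2$ we know of no earlier result that covers a positive proportion. The upper bound comes from the following criterion.

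**Theorem B** (Section 5.2). *Let $n=a+b\geqslant5$ with integers $a,b\geqslant2$, let $s\geqslant1$, and let $\varepsilon>0$. The following holds for all sufficiently large $k$. Put $r=r_k$ and suppose that*

1. *each term of the integer sequence $r,q_k,\dots,q_{k+s-1},0$ exceeds the next by at least $\varepsilon r$;*
2. *for some $t_0\in\{k,\dots,k+s-1\}$ we have $\ \frac1b+\varepsilon\leqslant \frac{q_{t_0}}r\leqslant1-\frac1a-\varepsilon$.*

*Then $\mathbf h$ is realised, by a unirational component of dimension $q_{t_0}(r-q_{t_0})+o(r^2)$.*

No condition is placed on syzygies, so Theorem B supplies components in most of the ranges of (Q1) and (Q3). For $s=2$, it shows that all but a proportion $O(n^{-2})$ of Hilbert functions of large order are realised. Nevertheless, the answer to (Q2) is negative.

**Theorem C** (Section 6.1). *For $n\geqslant5$ and large $k$, a positive proportion of the 2-step Hilbert functions of order $k$ lie in the potential TNT area and are not realised.*

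The examples of [GGGL] suggested that a single Hilbert scheme can have arbitrarily many elementary components. We obtain the following statement for every large length.

**Theorem D** (Section 6.2). *Let $n\geqslant5$ and $A>0$. For all sufficiently large $d$, the scheme $\operatorname{Hilb}^d\mathbb A^n$ has more than $d^A$ generically reduced elementary components.*

Our method does not apply for $n\leqslant4$, and we do not make the bound on $k$ explicit.

### 1.2. Ideals attached to weighted curves

Iarrobino's very compressed ideals are the subspaces between $\mathfrak m^{k+1}$ and $\mathfrak m^k$. We replace $\mathfrak m^k$ by an ideal $J$ that imposes higher vanishing along many lines and conics of $\mathbb P^{n-1}$, and we take a general subspace $I$ between $\mathfrak mJ$ and $J$. Adding general socle elements to a fixed ideal is also the starting point of constructions in [Hu, SS].

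The curves let us prescribe the Hilbert function exactly. For $s\geqslant2$ the ideal $I$ is not homogeneous, and we compute the tangent space at $I$ itself rather than at its initial ideal. We first show that all but $o(r)$ dimensions of it are tangent to the Grassmannian of $J/\mathfrak mJ$. We then turn this estimate into an exact description by adding and removing general generators.

### 1.3. Organisation of the paper

Section 2 collects preliminary facts. Section 3 constructs the ideals $J$ and their deformations. Section 4 contains the estimate. Section 5 determines the tangent space and proves Theorem B. Theorems A, C and D are deduced in Section 6.

## 2. Preliminary material

**Notation 2.1.** Put $V=R_1$, $\mathbb P=\operatorname{Proj}R$ and $r=r_k$. In Sections 2–5 we fix $n,a,b,s,\varepsilon$ as in Theorem B. We may assume that $\frac1a+\frac1b+2\varepsilon\leqslant1$, since otherwise that theorem is empty. The integer $k$ is always large, and all $O(\cdot)$ and $o(\cdot)$ estimates depend only on the fixed data.

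### 2.1. Tangent spaces

The tangent space to the Hilbert scheme at $[I]$ is $\operatorname{Hom}_R(I,R/I)$. It contains the translations $\partial_v$, for $v\in V^\vee$. For an $\mathfrak m$-primary ideal $I$, a tangent vector is *non-negative* if it maps $I\cap\mathfrak m^t$ into $(\mathfrak m^t+I)/I$ for all $t$. The ideal has *trivial negative tangents* (TNT) if translations and non-negative vectors span the tangent space. The general point of a generically reduced elementary component has TNT [Je, Theorem 4.9].

We also use the following standard fact. If a morphism from a smooth variety to a scheme of finite type is surjective on tangent spaces at a point, then the morphism is smooth there and the target is smooth at the image point.

### 2.2. Regularity

A coherent sheaf on $\mathbb P$ depending on $k$ is *very regular* if, for each fixed $\kappa$, it is $(-\kappa)$-regular once $k$ is large.

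A *sundial* is a degenerate conic with an embedded point, obtained as a limit of two skew lines. We use the following theorem.

**Theorem 2.2** ([HH] for $j=0$, [CCG] in general). *In a projective space of dimension at least three, a general union of $i$ lines and $j$ sundials imposes $\min\{r_t,(t+1)(i+2j)\}$ conditions on forms of degree $t$.*

**Lemma 2.3.**

1. *Fix $\delta>0$. If $Y$ is a general union of lines and smooth conics with $k\deg Y\leqslant(1-\delta)r$, then $\mathcal I_Y(k)$ is very regular.*
2. *Let $\mathcal F$ be very regular and let $\mathcal I$ be an ideal sheaf of bounded regularity. If $\mathcal F$ is locally free at all but finitely many points of the zero locus of $\mathcal I$, then $\mathcal I\mathcal F$ is very regular.*

*Proof.* (1) Put $t=k-\kappa-1$, so that $(t+1)\deg Y\leqslant r_t$ for large $k$. Replace the conics by general sundials. The resulting scheme imposes independent conditions in degree $t$, and hence so does its reduction. By semicontinuity, $H^1(\mathcal I_Y(t))=0$. The remaining vanishings needed for $(t+1)$-regularity hold because $Y$ is a disjoint union of smooth rational curves.

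(2) Suppose that $\mathcal I$ is $c$-regular. It has a resolution whose $i$-th term is a sum of copies of $\mathcal O(-c-i)$. Its tensor product with $\mathcal F$ surjects onto $\mathcal I\mathcal F$ and resolves it away from a finite set. Homology with finite support does not affect the cohomology chase [La, Appendix B]. ∎

**Lemma 2.4.** *Let $S$ be a vector space and let $\mu\colon S\otimes\mathcal O\to\mathcal O(1)^{g}$ have a cokernel $\mathcal C$ with finite support. There is an integer $\kappa$ such that*
$$S\otimes H^0(\mathcal L)\xrightarrow{\ \mu\ }H^0(\mathcal L(1))^g\longrightarrow H^0(\mathcal C\otimes\mathcal L)$$
*is exact for every $(-\kappa)$-regular sheaf $\mathcal L$. One $\kappa$ serves for all general members of an irreducible family of such maps.*

*Proof.* Extend $\mu$ to a finite resolution of $\mathcal C$ by sums of line bundles. In a family, this can be done with constant twists over a dense open set. Tensor the resolution with $\mathcal L$. The homology has finite support, and for large $\kappa$ no term has higher cohomology. The same chase gives the claim. ∎

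### 2.3. Two lemmas of linear algebra

**Lemma 2.5.** *Let $g\geqslant n-1$ and $\ell=gb$. Take general $p_1,\dots,p_\ell\in V^\vee$ and general $w_1,\dots,w_\ell\in\mathbb C^g$. Let $S\subset V\otimes(\mathbb C^g)^\vee$ be the annihilator of the tensors $p_j\otimes w_j$.*

1. *These tensors are linearly independent. The cokernel of $\mu\colon S\otimes\mathcal O\to(\mathbb C^g)^\vee\otimes\mathcal O(1)$ is $\bigoplus_j\mathbb C_{p_j}$, with projections $\eta\otimes f\mapsto\eta(w_j)f(p_j)$.*
2. *Evaluation at $a'\leqslant a$ further general points maps $S$ onto $((\mathbb C^g)^\vee)^{a'}$.*

*Proof.* The Segre variety $\mathbb P\times\mathbb P^{g-1}$ has codimension $c=(g-1)(n-1)\geqslant g(n-2)\geqslant\ell$. The span of $c+1$ general points on it is a general $\mathbb P^c$. By the general position theorem [ACGH, Chapter III], this meets the Segre variety in reduced points in linearly general position. Hence the span of our $\ell$ tensors meets it in exactly $\ell$ reduced points. That intersection is the projectivisation of $\operatorname{coker}\mu$, which proves (1).

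Statement (2) says that the tensors remain independent after dividing $V^\vee$ by the $a'$ further vectors. This holds because they are general tensors of rank one and $gb\leqslant g(n-a')$. ∎

**Lemma 2.6.** *Let $2\leqslant D\leqslant m$, and let $T\subset\mathbb C$ have at least $m+2$ elements. Consider the pairs of functions $A,B\colon T\to\mathbb C$ such that, for every polynomial $h$ of degree at most $D$, the function $Ah+Bh'$ agrees on $T$ with a polynomial of degree less than $m$. These pairs form a space of dimension at most $2(m-D)+3$.*

*Proof.* Let $P_i$ be the polynomial obtained from $h=z^i$. The polynomial $P_{i+2}-2zP_{i+1}+z^2P_i$ vanishes on $T$ and has degree at most $m+1$, so it is zero. Hence $P_i=Az^i+iBz^{i-1}$ identically, with $A=P_0$ and $B=P_1-zP_0$. Now $Bz^{D-1}=P_D-zP_{D-1}$ gives $\deg B\leqslant m-D+1$. The formula for $P_D$ then gives $\deg A\leqslant m-D$. ∎

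## 3. A class of ideals attached to weighted curves

### 3.1. Definition and first properties

**Definition 3.1.** A *weighted curve* is a general union $X=\bigsqcup X_i\subset\mathbb P$ of lines and at most $s(k+s)$ smooth conics, with $k\deg X\leqslant(1-\varepsilon)r$, together with integer weights $1\leqslant\lambda_i\leqslant s-1$. It may be empty. For $t\in\mathbb Z$ put
$$J_t=\mathfrak m^{k+t}\cap\bigcap_i\big(I_{X_i}+\mathfrak m^{k+t+\lambda_i}\big),$$
where non-positive powers of $\mathfrak m$ equal $R$.

These are homogeneous ideals with $\mathfrak mJ_t\subset J_{t+1}\subset J_t$. In particular, every subspace between $J_1$ and $J_0$ is an ideal. Put
$$\mathcal G=\mathcal I_X(k)\oplus\bigoplus_i\mathcal O_{X_i}(k+\lambda_i),\qquad G_t=H^0(\mathcal G(t)).$$
The sheaf $\mathcal G$ is very regular, and $\dim G_0=r+O(r/k)$.

Send $f\in J_t$ to its component of degree $k+t$, together with the restrictions to the $X_i$ of its components of degree $k+t+\lambda_i$. This gives injections
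$$J_t/J_{t+1}\hookrightarrow G_t\tag{3.1}$$
that commute with multiplication by $V$. They are bijective for $t\geqslant0$, because $X$ imposes independent conditions in degrees at least $k$.

For $t\geqslant0$ we have $VG_t=G_{t+1}$, so $J_{t+1}=\mathfrak mJ_t+J_{t+2}$. Iterating, we obtain
$$J_{t+1}=\mathfrak mJ_t\qquad(t\geqslant0).\tag{3.2}$$

### 3.2. Homomorphisms from $J_0$ to $R/J_1$

Put $K=(I_X)_{\geqslant k}$ and $O_i=R/I_{X_i}$. Then $J_0/K=\bigoplus_i(O_i)_{\geqslant k+\lambda_i}$. By regularity, $K$ and these summands have linear presentations.

The projection $R/J_1\to O_i$ is defined in degrees at most $k+\lambda_i$. Therefore a homomorphism $J_0\to R/J_1$ of degree $j$, with $0\leqslant j<\lambda_i$, induces a homomorphism $K\to O_i$ of degree $j$. The latter is a section of the twisted normal bundle $\mathcal N_{X_i}(j)$. This defines a graded map
$$\nu\colon\operatorname{Hom}_R(J_0,R/J_1)\longrightarrow\bigoplus_i\bigoplus_{0\leqslant j<\lambda_i}H^0(\mathcal N_{X_i}(j)),$$
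whose target has dimension $O(r/k)$.

**Proposition 3.2.** *Every element of $\ker\nu$ takes values in $J_0/J_1$.*

*Proof.* Let $\Phi\in\ker\nu$ have degree $j$. We first reduce to the case $\Phi(K)=0$.

If $j<0$, then $\Phi|_K$ lifts to a homomorphism $K\to R$, since $J_1$ is zero in degrees at most $k$. This lift vanishes, because $K$ has grade at least two and so $\operatorname{Hom}(K,R)=R$. If $j\geqslant0$, then $\nu(\Phi)=0$ means that $\Phi(K_k)\subset J_0/J_1$. As $K_k$ injects into $J_0/J_1$, we can subtract a linear map $J_0/J_1\to J_0/J_1$ of degree $j$ to obtain $\Phi(K)=0$.

Now let the form $f$, of degree $t=k+\lambda_i+j$, represent the image of a generator of $(O_i)_{\geqslant k+\lambda_i}$. Then $xf\in J_1$ for every linear form $x\in I_{X_i}$. If $t<k$, this gives $f=0$.

If $t\geqslant k$, we must show that $f$ vanishes on every $X_{i'}$ with $t<k+\lambda_{i'}$. For $i'\neq i$, choose $x$ not vanishing identically on $X_{i'}$. Since $xf$ vanishes on $X_{i'}$, so does $f$. For $i'=i$ we have $j<0$. Then $\Phi$ induces a homomorphism $(O_i)_{\geqslant k+\lambda_i}\to O_i$ of negative degree, which is zero. ∎

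### 3.3. A smooth family

Write $I_{X_i}=(F_{i1},\dots,F_{i,n-2})$ as a complete intersection. Replace each $F_{i\alpha}$ by $F_{i\alpha}+H_{i\alpha}$, where $H_{i\alpha}$ has terms of degrees from $\deg F_{i\alpha}$ to $\deg F_{i\alpha}+\lambda_i-1$. The formula of Definition 3.1 then gives ideals $\widetilde J_0\supset\widetilde J_1\supset\mathfrak m\widetilde J_0$.

For $H$ near $0$, the initial forms of the new equations are a regular sequence. They therefore generate the initial ideal, and they define curves $\widetilde X_i$ near $X_i$. Thus, for $t=0,1$, the ideal $\widetilde J_t$ is the kernel of a map from $\mathfrak m^{k+t}$ to a vector bundle over the parameter space. This map is surjective at $H=0$, so $\widetilde J_t$ is a flat family near $H=0$.

The initial ideal of $\widetilde J_t$ is contained in the ideal $J_t$ attached to $\widetilde X$ and has the same colength. Hence $R/\widetilde J_t$ and $R/J_t$ have the same Hilbert function.

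Let $\mathcal F_u$ be the Grassmann bundle of $u$-dimensional subspaces of $\widetilde J_0/\widetilde J_1$ over such a neighbourhood of $H=0$. It is a smooth rational variety parametrising $\mathfrak m$-primary ideals. Translating them gives a morphism
$$\pi\colon\mathbb A^n\times\mathcal F_u\longrightarrow\operatorname{Hilb}^d\mathbb A^n .$$

**Proposition 3.3.** *Let $J_1\subset I\subset J_0$ with $\dim I/J_1=u$. The image of $d\pi$ at $I$ contains the translations, the space $\operatorname{Hom}_{\mathbb C}(I/J_1,J_0/I)$, and every tangent vector induced by a homomorphism $J_0\to R/J_1$.*

*Proof.* The first two kinds of vectors are tangent to $\mathbb A^n$ and to the Grassmannian fibre.

Take a tangent vector to $\mathcal F_u$ lying over the direction $H$. It gives flat ideals $\widetilde J_1\subset\widetilde I\subset\widetilde J_0$ over $\mathbb C[\epsilon]/(\epsilon^2)$. Choose a linear map $\Phi\colon J_0\to R$ such that $f\mapsto f+\epsilon\Phi(f)$ sends each of $J_1,I,J_0$ into its deformation.

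Since $\mathfrak m\widetilde J_0\subset\widetilde J_1$, the map $\Phi$ is $R$-linear modulo $J_1$. It induces the image of our tangent vector under $d\pi$. Moreover, $\nu(\Phi)$ consists of the normal fields $F_{i\alpha}\mapsto H_{i\alpha}|_{X_i}$, and these fill the target of $\nu$.

By Proposition 3.2, any homomorphism $J_0\to R/J_1$ therefore differs from such a $\Phi$ by a map into $J_0/J_1$. That difference induces an element of $\operatorname{Hom}_{\mathbb C}(I/J_1,J_0/I)$. ∎

## 4. An estimate in negative degrees

Let $U\subset W\subset G_0$ be subspaces. We define spaces $\mathcal H_j$ for $j<0$.

- $\mathcal H_{-1}$ consists of the linear maps $\varphi\colon U\to G_{-1}$ for which there is a linear map $\chi\colon G_1\to G_0/W$ with
$$\chi(xf)=x\varphi(f)\qquad(x\in V,\ f\in U).\tag{4.1}$$
- For $j\leqslant-2$, the space $\mathcal H_j$ is defined by the same equation, with $\varphi\colon U\to G_j$ and $\chi\colon G_1\to G_{j+1}$.

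Put $u_0=\lceil(\frac1a+\frac\varepsilon3)r\rceil$ and $c_0=\lceil(\frac1b+\frac\varepsilon3)r\rceil$. This section proves the following statement.

**Proposition 4.1.** *Let $U\subset W$ be general, with $\dim U=u_0$ and $\operatorname{codim}W=c_0$. Then $VU=G_1$, no non-zero $f\in G_{-1}$ satisfies $Vf\subset W$, and $\sum_{j<0}\dim\mathcal H_j=o(r)$.*

By semicontinuity, it is enough to find one such pair. We may even allow $\operatorname{codim}W\leqslant c_0$, because shrinking $W$ preserves the conclusions.

### 4.1. Blocks and slices

Fix $g\geqslant n-1$ so large that $\ell=gb$ satisfies
$$\ell\geqslant10/\varepsilon,\qquad g\leqslant\ell-2-\lceil(\ell-2)/a\rceil.\tag{4.2}$$
This is possible because $\frac1a+\frac1b<1$.

Besides the $X_i$, we use general *auxiliary lines*, to which we give weight $0$. Let $f=(f_0,(f_i))\in G_t$, where $f_0\in(I_X)_{k+t}$. The *value* of $f$ along $X_i$ is $f_i$, and its value along an auxiliary line is the restriction of $f_0$. This defines a number $f(p)$ for each vector $p\in V^\vee$ lying over one of these curves.

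A *block* is an ordered $\ell$-tuple of curves. We form blocks as follows.

- Divide the lines of $X$ of each weight into blocks, leaving fewer than $\ell$ over.
- Add as few blocks of auxiliary lines as are needed to bring the total number of lines to at least $r_{k-1}/k$. The blocks formed so far are called *regular*.
- Make each conic and each leftover line the first entry of three *irregular* blocks, completed by new auxiliary lines. There are $O(k)$ irregular blocks.

Fix a set $T\subset\mathbb C$ with $N=k+s+1$ elements. In each block, choose general linear or quadratic parametrisations $z\mapsto p_j(z)\in V^\vee$ of its curves. A *slice* is a tuple $(p_1(z),\dots,p_\ell(z))$ with $z\in T$. There are $(1+o(1))r/\ell$ slices. A slice, together with the entries $2,\dots,\ell$ of any other slice, is a general collection of points.

An element $f\in G_{-1}$ that vanishes on all slices is zero. Indeed, it has too many zeros on every curve, so all its values vanish. Then $f_0$ is a form of degree $k-1$ vanishing on at least $r_{k-1}/k$ general lines, and $f_0=0$ by Theorem 2.2.

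Attach to each slice $\sigma=(p_j)$ a $g\times\ell$ matrix $w_\sigma$ with columns $w_j$, and put
$$\operatorname{ev}_\sigma(f)=\sum_jf(p_j)w_j\in\mathbb C^g\qquad(f\in G_0).$$
Let $\mathcal W$ be the set of pairs $(w,U)$ such that $\operatorname{ev}=\bigoplus_\sigma\operatorname{ev}_\sigma$ is surjective and $U$ is a $u_0$-dimensional subspace of $W=\ker\operatorname{ev}$. We have $\operatorname{codim}W=(\frac1b+o(1))r\leqslant c_0$.

The set $\mathcal W$ is a Grassmann bundle over an open subset of an affine space, and we shall see that it is non-empty. It is therefore irreducible, and different open conditions may be checked at different points. We prove Proposition 4.1 for its general point.

### 4.2. Special matrices and locality

In each slice, mark the first point and one other point. Do this so that, in every block, each position is marked at least $\lfloor N/\ell\rfloor$ times. Divide the unmarked points of each slice into $\lceil(\ell-2)/a\rceil$ *groups* of size at most $a$.

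A matrix $w_\sigma$ is *special* if it has rank $g$, its marked columns vanish, and it kills the indicator vector of every group. Special matrices exist by (4.2).

For a finite set $\Gamma$ of points on our curves, put $\mathcal G_\Gamma=\ker(\mathcal G\to\mathbb C^\Gamma)$, the map being given by the values.

**Lemma 4.2.** *If $\Gamma$ consists of unmarked points, then $\mathcal G_\Gamma$ is very regular.*

*Proof.* Let $Y$ be the union of $X$ and the auxiliary lines that are not first in their block. There are at least $(\varepsilon-o(1))r/k$ auxiliary lines, so $k\deg Y\leqslant(1-\frac{\varepsilon}{2\ell})r$. Hence $\mathcal I_Y(k)$ is very regular.

The quotient $\mathcal G_\Gamma/\mathcal I_Y(k)$ is a sum of line bundles on the components of $Y$. Each component contains at most $N-\lfloor N/\ell\rfloor$ points of $\Gamma$, so the degrees of these bundles tend to infinity. ∎

In particular, $\operatorname{ev}$ is surjective when all matrices are special, so $\mathcal W\neq\emptyset$.

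For $p\in\mathbb P$, let $V_p\subset V$ be the space of linear forms vanishing at $p$. For a slice $\sigma$ with a general matrix, let $S$ and $\mu$ be as in Lemma 2.5.

**Lemma 4.3.** *The following hold at a general point of $\mathcal W$.*

1. *For every slice $\sigma$, we have $\mu(S\otimes U)=\mu(S\otimes\ker\operatorname{ev}_\sigma)$.*
2. *If $p$ is a general point of $\mathbb P$ or of any $X_i$, then $V_pU=H^0(\mathcal I_p\mathcal G(1))$.*

*Proof.* (1) Fix a general $w_\sigma$. The right side is then fixed and contains the left side, so equality is an open condition on the remaining data. Take all other matrices special. Let $\Gamma$ be the set of unmarked points of the other slices, and let $\mathcal I$ be the ideal sheaf of the points of $\sigma$.

By Lemmas 4.2 and 2.3, the sheaves $\mathcal I\mathcal G_\Gamma$ and $\mathcal I^2\mathcal G_\Gamma$ are very regular. So the values on $\Gamma$ and the class modulo $\mathcal I^2\mathcal G$ of a section of $\mathcal G$ can be prescribed independently. In particular, $\operatorname{ev}$ is surjective.

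For each group $\gamma\subset\Gamma$, choose $f_\gamma\in H^0(\mathcal I^2\mathcal G)$ restricting on $\Gamma$ to the indicator of $\gamma$. Put
$$U_0=\big(H^0(\mathcal G_\Gamma)\cap\ker\operatorname{ev}_\sigma\big)+\langle f_\gamma\rangle_\gamma\subset W.$$
Its dimension is at most $(\frac2\ell+\frac1a+\frac1\ell+o(1))r\leqslant u_0$, so we may take $U\supset U_0$.

Lemma 2.4, applied to $\mathcal L=\mathcal I\mathcal G_\Gamma$, shows that $\mu(S\otimes U_0)$ contains $H^0(\mathcal I^2\mathcal G_\Gamma(1))^g$. By Lemma 2.5(2), the spaces $\mu(S\otimes f_\gamma)$ together surject onto $(\mathbb C^\Gamma)^g$. Hence $\mu(S\otimes U_0)$ contains $H^0(\mathcal I^2\mathcal G(1))^g$.

Finally, each element of $\ker\operatorname{ev}_\sigma$ is congruent modulo $\mathcal I^2\mathcal G$ to a section of $\mathcal G_\Gamma$, and that section lies in $U_0$. This proves (1).

(2) Repeat the argument with all matrices special, $\mathcal I=\mathcal I_p$, the map $V_p\otimes\mathcal O\to\mathcal O(1)$ in place of $\mu$, and no condition $\operatorname{ev}_\sigma$. The analogue of Lemma 2.5(2) holds because $p$ and the points of any group are linearly independent. We obtain $V_pU=V_pG_0$, which equals $H^0(\mathcal I_p\mathcal G(1))$ by Lemma 2.4. The condition is also open as $p$ moves in $\mathbb P\smallsetminus X$ or in $X_i$. ∎

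### 4.3. Proof of Proposition 4.1

Let $(w,U)\in\mathcal W$ be general. For general $p\in\mathbb P$, the space $V_pU$ is the hyperplane of sections vanishing at $p$. Since $U$ does not vanish at $p$, we get $VU=G_1$.

Suppose that $f\in G_{-1}$ and $Vf\subset W$. Then $\sum_jf(p_j)\,p_j\otimes w_j=0$ for every slice. So $f$ vanishes on all slices, and $f=0$. It remains to bound the spaces $\mathcal H_j$.

**Step 1: degrees $j\leqslant-2$.** By Lemma 4.3(2), the map $\chi$ sends $H^0(\mathcal I_p\mathcal G(1))$ into $V_pG_j$ for general $p$ in $\mathbb P$ or in any $X_i$. Each summand of $\mathcal G$ is torsion free on its support. Hence the map $G_1\otimes\mathcal O\to\mathcal G(j+1)$ given by $\chi$ factors through $\mathcal G(1)$. As $\chi$ determines $\varphi$, we obtain
$$\mathcal H_j\hookrightarrow\operatorname{Hom}(\mathcal G,\mathcal G(j))=\bigoplus_iH^0(\mathcal N_{X_i}(\lambda_i+j)).$$
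These dimensions sum to $O(\deg X)=O(r/k)$.

**Step 2: the elements of $\mathcal H_{-1}$ are local operators.** Let $\varphi\in\mathcal H_{-1}$ and let $\sigma=(p_j)$ be a slice. Put $\chi_\sigma=\operatorname{ev}_\sigma\circ\chi$. Equation (4.1) gives
$$\chi_\sigma(xf)=\sum_jx(p_j)\,\varphi(f)(p_j)\,w_j\qquad(f\in U).\tag{4.3}$$
Viewed as a functional on $(\mathbb C^g)^\vee\otimes G_1$, the map $\chi_\sigma$ therefore kills $\mu(S\otimes U)$. By Lemma 4.3(1), it kills $\mu(S\otimes H^0(\mathcal G_\sigma))$.

The sheaf $\mathcal G_\sigma$ is very regular, since it contains $\mathcal I\mathcal G$ with finite quotient. Lemmas 2.4 and 2.5(1) now show that $\chi_\sigma=\sum_j\theta_j w_j$ on $H^0(\mathcal G_\sigma(1))$, where $\theta_j$ is a functional on the fibre of $\mathcal G_\sigma(1)$ at $p_j$.

Compare this with (4.3) and use the independence of the $p_j\otimes w_j$. We find that $\varphi(f)(p_j)=0$ whenever $f\in U$ is a section of $\mathcal I_{p_j}\mathcal G_\sigma$. Thus $\varphi(f)(p_j)$ is a combination of $O(1)$ fixed functionals of $f$. In particular, the values of $\varphi$ on the irregular blocks depend on $O(kN)=O(k^2)$ parameters.

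Now consider a regular block of weight $\lambda$, and put $m=k+\lambda$. Along its $j$-th line, the value of $f$ is a polynomial $f^{(j)}(z)$ of degree at most $m$. The derivatives of $f_0$ in $n-2$ fixed normal directions are polynomials $f^{(j,\alpha)}(z)$ of degree at most $k-1$. What we have proved says that, for $z\in T$ and $f\in U$,
$$\varphi(f)(p_j(z))=\sum_{j'}A_{jj'}(z)f^{(j')}(z)+B_j(z)\frac{df^{(j)}}{dz}(z)+\sum_\alpha C_{j\alpha}(z)f^{(j,\alpha)}(z)\tag{4.4}$$
for some functions $A_{jj'},B_j,C_{j\alpha}$ on $T$. The left side is a polynomial in $z$ of degree less than $m$.

**Step 3: a regular block contributes $O(1)$ parameters.** Let $\Sigma$ be the space of triples $(A,B,C)$ for which the right side of (4.4) agrees on $T$ with a polynomial of degree less than $m$, for all $j$ and all $f\in U$.

It contains the triples for which $B=C=0$ and the rows of $A(z)$ lie in the row space of the matrix of the slice at $z$. These form a subspace of dimension $\ell gN$ and give the zero operator on $U$. So it suffices to prove that
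$$\dim\Sigma\leqslant\ell gN+O(1).$$
By semicontinuity, we may check this at one point of $\mathcal W$.

Take the matrices of all other blocks special, and let $\Gamma$ be the set of their unmarked points. Split $T=T_0\sqcup T_1$ with $|T_0|=m+1$, so that $1\leqslant|T_1|\leqslant s$. In our block, use one general matrix $w^0$ for all $z\in T_0$ and another general matrix $w^1$ for all $z\in T_1$.

Sections of $\mathcal G_\Gamma$ realise arbitrary polynomials $f^{(j)}$ and $f^{(j,\alpha)}$ of the allowed degrees. To see this, remove the lines of our block from the curve $Y$ of Lemma 4.2, and apply Lemma 2.3(2) to the square of the ideal of these lines. Since $w^1$ maps $\ker w^0$ onto $\mathbb C^g$, it follows that $\operatorname{ev}$ is surjective.

Put $P(z)=\prod_{z_1\in T_1}(z-z_1)$. We can choose $U$ to contain $O(k)$ sections of $\mathcal G_\Gamma$ whose span realises the following data:

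- zero values and arbitrary normal derivatives;
- zero normal derivatives and values $(f^{(j)})_j=Ph\cdot y$, where $y\in\ker w^0$ and $\deg h\leqslant m-|T_1|$.

Lemma 2.6, applied to the first kind, confines $C$ to a space of bounded dimension. Applied to the second kind, it does the same for the functions
$$(Ay)_jP+B_jy_jP'\qquad\text{and}\qquad B_jy_jP .$$
The polynomial $P$ has no zero on $T_0$, and no coordinate vanishes identically on $\ker w^0$. Hence $B|_{T_0}$ and the restrictions $A(z)|_{\ker w^0}$, for $z\in T_0$, depend on $O(1)$ parameters in total. The remaining freedom is at most $\ell g|T_0|$ on $T_0$ and $O(1)$ on $T_1$. This proves the bound on $\Sigma$.

Since $\varphi$ is determined by its values on all slices, we conclude that $\dim\mathcal H_{-1}=O(r/k+k^2)=o(r)$. ∎

## 5. New elementary components

### 5.1. The tangent space at a general ideal

Consider pairs of ideals $J_1\subset I'\subset I''\subset J_0$. The *type* of such a pair is $(\dim I'/J_1,\dim J_0/I'')$. We call the pair *good* if $\mathfrak mI'=J_1$ and $(I'':\mathfrak m)=J_0$. Put
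$$E(I',I'')=\operatorname{Hom}_R(I',R/I'')\big/\operatorname{Hom}_{\mathbb C}(I'/J_1,J_0/I'').$$
An element of this space is the same as a pair of linear maps $\varphi\colon I'\to R/J_0$ and $\chi\colon J_1\to R/I''$ that agree on $J_1$ modulo $J_0$ and satisfy
$$\chi(xf)=x\varphi(f)\qquad(x\in V,\ f\in I').\tag{5.1}$$
Note that $x\varphi(f)$ is well defined in $R/J_1$.

For a good pair, each of $\varphi$ and $\chi$ determines the other. If $(I',I'')$ is good and $I'\subset I'_1\subset I''_1\subset I''$, then $(I'_1,I''_1)$ is good and the restriction map
$$E(I'_1,I''_1)\longrightarrow E(I',I'')\tag{5.2}$$
is injective. Indeed, $\varphi|_{I'}$ determines $\chi$ on $VI'=J_1$.

**Lemma 5.1.** *A general pair of type $(u_0,c_0)$ is good and satisfies $\dim E(I',I'')=o(r)$.*

*Proof.* Apply Proposition 4.1 to $U=I'/J_1$ and $W=I''/J_1$. The equality $VU=G_1$ and (3.2) give $\mathfrak mI'=J_1$.

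Suppose that $f\notin J_0$ and $Vf\subset I''$. By (3.1), the element $f$ has a non-zero leading class in some $G_j$ with $j<0$. If $j\leqslant-2$, this class is killed by $V$. If $j=-1$, it is multiplied by $V$ into $W$. Both cases are impossible, so the pair is good.

Filter $E(I',I'')$ by the conditions $\varphi(I')\subset J_j/J_0$, for $j<0$. Under such a condition, (5.1) shows that $\chi$ and $\varphi$ send $J_1$ into the image of $J_{j+1}$. It then shows that $\chi$ sends $J_2=\mathfrak mJ_1$ into the image of $J_{j+2}$. Hence the $j$-th graded piece of the filtration embeds in $\mathcal H_j$. ∎

**Theorem 5.2.** *Let $I$ be a general ideal between $J_1$ and $J_0$, with*
$$\dim I/J_1\geqslant\big(\tfrac1a+\tfrac{3\varepsilon}4\big)r,\qquad\dim J_0/I\geqslant\big(\tfrac1b+\tfrac{3\varepsilon}4\big)r .$$
*Then $\operatorname{Hom}_R(I,R/I)$ is spanned by the three kinds of vectors in Proposition 3.3.*

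*Proof.* For $0\leqslant i\leqslant\varepsilon r/3$, let $e_i$ be the generic dimension of $E$ for pairs of type $(u_0+i,c_0+i)$. It is also the minimal dimension. By (5.2), the sequence $e_i$ is non-increasing. Since $e_0=o(r)$, we have $e_i=e_{i+1}$ for some $i$.

Fix this $i$. Call a pair of type $(u_0+i,c_0+i)$ *stable* if it is good and $\dim E=e_i$. Stability is a non-empty open condition, so $I'\subset I\subset I''$ for some stable pair. By the injectivity of $E(I,I)\to E(I',I'')$, it suffices to show that $E(I',I'')$ is spanned by translations and by homomorphisms $J_0\to R/J_1$.

**Step 1: each element determines a translation.** Let $(I',I'')$ be any stable pair and let $(\varphi,\chi)\in E(I',I'')$. Let $H\supset I'$ be a hyperplane of $I''$ and let $f\in H\smallsetminus I'$. The injection $E(I'+\mathbb Cf,H)\to E(I',I'')$ has a source of dimension at least $e_{i+1}=e_i$. It is therefore bijective, for all $f$ and $H$. This has three consequences.

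First, for each $f\in I''$ there is an element $\varphi(f)\in R/J_0$ satisfying (5.1). It is unique by goodness, so $\varphi$ extends linearly to $I''$.

Second, suppose that $\sum x_\alpha f_\alpha=0$ with $f_\alpha\in I'$. Then $\sum x_\alpha\varphi(f_\alpha)$ lies in every $H/J_1$, hence in $I'/J_1$. So $\chi$ has a unique lift $\widehat\chi\colon J_1\to R/I'$ with $\widehat\chi(xf)=x\varphi(f)$ for $f\in I'$.

Third, for each $x\in V$, the endomorphism $f\mapsto\widehat\chi(xf)-x\varphi(f)$ of $I''/I'$ preserves every hyperplane $H/I'$. It is therefore a scalar. We obtain $v\in V^\vee$ with
$$\widehat\chi(xf)=x\varphi(f)+v(x)f\quad\text{in }R/I'\qquad(f\in I'').\tag{5.3}$$
By the Leibniz rule, the translation $\partial_v$ satisfies the same equation. After subtracting it, we may assume that $v=0$.

**Step 2: if $v=0$, then $\varphi$ extends to $J_0$, with $\widehat\chi(xf)=x\varphi(f)$.** Put $I''_1=H+\mathbb Cf_1$, where $H$ is as above and $f_1\in J_0$ is general. The pair $(I',I''_1)$ is stable, because $I''$ itself belongs to this irreducible family.

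The maps $\varphi|_{I'}$ and $\widehat\chi$ define an element of $E(I',I''_1)$ with the same lift $\widehat\chi$. Step 1 gives an extension $\varphi_1$ to $I''_1$ and a vector $v_1$. For $f\in H\smallsetminus I'$, the two instances of (5.3) give
$$x\big(\varphi(f)-\varphi_1(f)\big)=v_1(x)f\quad\text{in }R/I'.$$
The right side lies in $I''/I'$, so $\varphi(f)=\varphi_1(f)$ by goodness. Hence $v_1=0$.

The elements $f\in J_0$ that admit a value $\varphi(f)$ with $\widehat\chi(xf)=x\varphi(f)$ for all $x$ form a subspace. It contains the general element $f_1$, so it is $J_0$.

**Step 3: $\widehat\chi$ lifts to $R/J_1$.** Fix $f_1\in I''\smallsetminus I'$, and let $I'_1\supset J_1$ be a general hyperplane of $I'+\mathbb Cf_1$. The pair $(I'_1,I'')$ is stable. The maps $\varphi|_{I'_1}$ and $\chi$ define an element of $E(I'_1,I'')$ whose extension to $I''$ is again $\varphi$. Let $\widehat\chi_1$ and $v_1$ be its lift and its vector.

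The maps $\widehat\chi_1$ and $\widehat\chi$ agree modulo $I'+I'_1$ on $VI'_1=J_1$. By (5.3), we get $v_1(x)I''\subset I'+I'_1\neq I''$, so $v_1=0$. Step 2 now gives $\widehat\chi_1(xf)=x\varphi(f)$ for all $f\in J_0$. The extension $\varphi$ here is the same as before, because it is determined by $\chi$.

Consequently, if $\sum x_\alpha f_\alpha=0$ with $f_\alpha\in J_0$, then $\sum x_\alpha\varphi(f_\alpha)$ lies in $I'_1/J_1$ for all general $I'_1$. It is therefore zero in $R/J_1$. Thus $xf\mapsto x\varphi(f)$ defines a linear map $J_1\to R/J_1$ lifting $\chi$. Extend it to a linear map $J_0\to R/J_1$ lifting $\varphi$. This map is $R$-linear and induces $(\varphi,\chi)$. ∎

**Corollary 5.3.** *For $I$ as in Theorem 5.2, the Hilbert scheme is smooth at $[I]$. The component through $[I]$ is the closure of the image of $\pi$. It is elementary and unirational, of dimension $(\dim I/J_1)(\dim J_0/I)+O(r/k)$.*

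*Proof.* By Proposition 3.3 and Theorem 5.2, the map $d\pi$ is surjective at $I$. The dimension follows from Theorem 5.2 and Proposition 3.2. ∎

### 5.2. Proof of Theorem B

For $j\geqslant1$, let $Y_j$ be the union of the $X_i$ of weight at least $j$. Put $Y_0=\mathbb P$. For $j\geqslant0$ we have
$$\mathbf h_{R/J_0}(k+j)=h^0(\mathcal O_{Y_{j+1}}(k+j)),\qquad\mathbf h_{R/J_1}(k+j)=h^0(\mathcal O_{Y_j}(k+j)).$$

Let $t_1<\dots<t_{s-1}$ be the elements of $\{k,\dots,k+s-1\}$ other than $t_0$. We choose $Y_{s-1}\subset\dots\subset Y_1=X$ successively, so that
$$h^0(\mathcal O_{Y_j}(t_j))=q_{t_j}.$$
At each stage we must add an amount of at least $\varepsilon r$. A line adds $t_j+1$ and a conic adds $2t_j+1$. So at most $t_j$ conics fix the residue modulo $t_j+1$, and lines supply the rest. Since $k\deg X\leqslant q_k\leqslant(1-\varepsilon)r$, we obtain a weighted curve.

By construction, $\mathbf h$ agrees with $\mathbf h_{R/J_0}$ in degrees below $t_0$ and with $\mathbf h_{R/J_1}$ in degrees above $t_0$. In degree $t_0$ it lies between the two.

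A general subspace of $\widetilde J_0/\widetilde J_1$ maps with maximal rank to every quotient $(\widetilde J_0+\mathfrak m^t)/(\widetilde J_1+\mathfrak m^t)$. Choose $u$ so that the ideals in $\mathcal F_u$ have colength $\sum_t\mathbf h(t)$. The general member of $\mathcal F_u$ then has Hilbert function $\mathbf h$.

Finally, for an ideal $I$ of this colength between $J_1$ and $J_0$, a telescoping sum gives
$$\dim J_0/I=q_{t_0}+\sum_{j>t_0-k}\deg Y_j=q_{t_0}+O(r/k).$$
Hence $\dim I/J_1=r-q_{t_0}+O(r/k)$, and Corollary 5.3 applies. ∎

## 6. Counting Hilbert functions and components

### 6.1. Functions that are not realised

**Proposition 6.1.** *Let $\mathbf h=(q_j)_{j\geqslant0}$ be a Hilbert function and put $h_j=r_j-q_j$. Suppose that, for some $t$, the integers*
$$\alpha=h_{t+1}-n\sum_{j\leqslant t}h_j,\qquad\beta=q_t-n\sum_{j>t}q_j$$
*are positive and satisfy $\alpha\beta>n$. Then no ideal with Hilbert function $\mathbf h$, homogeneous or not, has TNT. In particular, $\mathbf h$ is not realised.*

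*Proof.* Let $A=R/I$ have Hilbert function $\mathbf h$. The image of $\mathfrak mI$ in $R/\mathfrak m^{t+2}$ has dimension at most $n\sum_{j\leqslant t}h_j$. So the image of $I\cap\mathfrak m^{t+1}$ in $I/\mathfrak mI$ has dimension at least $\alpha$.

The kernel of multiplication by the variables, $\mathfrak m^tA\to(\mathfrak m^{t+1}A)^n$, lies in the socle of $A$. Its image in $A/\mathfrak m^{t+1}A$ has dimension at least $\beta$.

Every linear map from $I/\mathfrak mI$ to the socle is a tangent vector. Hence the restriction map
$$\operatorname{Hom}_R(I,A)\longrightarrow\operatorname{Hom}_{\mathbb C}(I\cap\mathfrak m^{t+1},A/\mathfrak m^{t+1}A)$$
has rank at least $\alpha\beta>n$. It kills all non-negative vectors, so $I$ does not have TNT. ∎

*Proof of Theorem C.* By its definition in [GGGL, §3.5], the potential TNT area contains the 2-step Hilbert functions for which
$$h_kr_{k-1}+(h_{k+1}-nh_k)q_k+\Big(r_{k+2}-nh_{k+1}+\tbinom n2h_k\Big)q_{k+1}\leqslant n .$$
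Write $h_k=xr$ and $q_{k+1}=yr$. The left side equals $r^2(\Theta(x,y)+o(1))$, where
$$\Theta(x,y)=1-n(x+y)+n(x^2+y^2)+\Big(\tbinom n2+1\Big)xy .$$
At $x=y=\frac1{n+1}$ we have $\Theta=\frac{4-n}{2(n+1)}<0$. Hence there is a small closed square, contained in the region $x,y<\frac1{n+1}$, on which $\Theta<0$. On this square $nx+y<1$ and $x+ny<1$. So Proposition 6.1 applies with $t=k$ when $k$ is large. ∎

### 6.2. Proofs of Theorems A and D

*Proof of Theorem A.* By Macaulay's theorem, every sequence $r>q_k\geqslant\dots\geqslant q_{k+s-1}\geqslant0$ gives a Hilbert function. Conversely, reduction modulo a linear form shows that $q_{t+1}\leqslant q_t+O(r/k)$. Hence, as $k\to\infty$, the vectors $(q_k,\dots,q_{k+s-1})/r$ are distributed like $s$ independent uniform points of $[0,1]$, arranged in decreasing order.

As $a$ and $b$ vary, the intervals $(\frac1b,1-\frac1a)$ cover $(\frac1{n-2},1-\frac1{n-2})$, except possibly for the point $\frac12$. The probability that none of the $s$ points lies in this interval is $(2/(n-2))^s$. Letting $\varepsilon\to0$ in Theorem B gives the upper bound.

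The probability that the sum of the $s$ points is less than $1/n$ is $1/(s!\,n^s)$. Proposition 6.1 with $t=k-1$ gives the lower bound. ∎

*Proof of Theorem D.* Fix $s\geqslant6$. Given $d$, let $k$ be the largest integer such that
$$y=\Big(d-\tbinom{k+n-1}n\Big)\Big/r_k\geqslant2 .$$
Then $y\leqslant4$ for large $d$.

Consider the vectors $1>x_1>\dots>x_s>0$ that have sum $y$ and some entry in $(\frac12,\frac23)$. They form a non-empty open subset of a hyperplane. By compactness of $[2,4]$, there are $\varepsilon,c>0$, independent of $d$, such that at least $c\,r_k^{s-1}$ Hilbert functions of length $d$ satisfy the hypotheses of Theorem B with $b=2$.

Distinct Hilbert functions give distinct components. Since $r_k$ has order $d^{1-1/n}$ and $s$ is arbitrary, the theorem follows. ∎

### 6.3. Further developments

We close with two questions.

1. Does the exceptional proportion tend to zero with $s$ when $n=4$? Our estimate needs $\frac1a+\frac1b<1$, which just fails for $a=b=2$.
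2. Does $\rho(k)$ converge, and to what limit? A count of the equations (4.1) suggests that condition (2) of Theorem B can be relaxed to $x(1-x)\geqslant\frac1n+\varepsilon$, where $x=q_{t_0}/r$.
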